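\documentclass[aps,pre,showpacs,showkeys,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Scaling law for the fractal dimension of a nearly circular
hard-wall billiard with openings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically how the fractal dimension of the scattering
singularities of the cut-circle billiard depends on the opening size $\Delta$
when the half-angle $\ep$ of the cut is small. The Hausdorff dimension equals
$2-\ln\ep/\ln\Delta$ for $\ep\le\Delta\le\sqrt\ep$, one for smaller openings,
and zero for larger ones, with a uniform error $O(1/\ln(1/\ep))$. The
box-counting dimension obeys the same law for almost every cut. At explicit
opening sizes it rises from zero to exactly $1/2$, although the singular set
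is countable there. This proves, for every small cut, the nonmonotonic
dependence on $\Delta$ that had been seen in numerical work.
\end{abstract}

\pacs{05.45.Df, 05.45.Ac, 73.23.Ad}
\keywords{Chaos, Billiard, Classical scattering, Fractal, Farey fractions}

\maketitle

Hard-wall billiards with openings are standard models of chaotic scattering
and of ballistic transport through small cavities\cite{marcus,altmann}. The
number of collisions that a particle makes before leaving is a discontinuous
function of its initial condition, and the fractal dimension of the
discontinuities measures how much chaos survives the openings\cite{bleher}.
Mathematical work has concentrated on a fixed chaotic system with a very small
hole. It gives escape rates, limiting distributions and linear response for
Sinai billiards\cite{dwy,canestrari}, and the first-order loss of dimension
for conformal repellers\cite{ferguson}. These results do not follow the
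dimension over its whole range, and they do not cover focusing walls, along
which a particle can stay near marginally unstable periodic orbits for
arbitrarily long times.

In Ref.~\cite{ree}, Ree computed the dimension numerically for a circle with a
straight cut\cite{bunimovich,reereichl} and two openings, using particles
launched from the center of one opening. The dimension was close to one for
small openings and fell to zero for large ones, but it was not monotonic:
isolated peaks appeared after it had vanished. In Ref.~\cite{ree2}, the
computation was extended to a two-dimensional set of initial conditions. We
know of no formula or proof for these observations. In this paper, we obtain
the dimension for all opening sizes when the cut is small, and we find the
positions and the exact height of a family of peaks. We use two ideas from
earlier work. Long survival in an open circle is organized by Farey fractions,
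as shown by Bunimovich and Dettmann\cite{bd}, and slowly precessing polygons
control the long-time behavior of billiards with circular arcs\cite{dg}. Those
papers concern survival probabilities. Here the fractions become the symbols
of the chaotic set.

We take the geometry of Ref.~\cite{ree}, with unit radius, $\Omega=135^\circ$
and $\gamma=270^\circ$. In terms of the polar angle, it is specified as
follows: (1) the cut replaces the arc $A=(-\ep,\ep)$ by its chord, so that the
width of the billiard is $w=1+\cos\ep$; (2) the openings $O_{\rm I}$ and
$O_{\rm II}$ are open arcs of length $\Delta<\pi/2$, centered at $-\beta$ and
$\beta$, where $\beta=3\pi/4$; (3) the particle starts at the midpoint of the
chord of $O_{\rm I}$ with incident angle $\phi$. We use
$\chi=\pi/2-\phi\in(0,\pi)$ as the initial condition. Let $\nu(\chi)$ be the
number of collisions before the exit. It is undefined if the trajectory meets
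one of the six endpoints of $A$, $O_{\rm I}$ and $O_{\rm II}$. The
\emph{singular set} $S$ consists of those $\chi$ that have no neighborhood on
which $\nu$ is defined, finite and constant.

We write $d_H$ for the Hausdorff dimension of $S$ and $d_f$ for its
box-counting dimension. Every statement about $d_f$ holds for both the lower
and the upper box dimension. It also holds, as we check below, for the lower
and upper limits of the ratio $\ln N_S/\ln N_P$ used in Ref.~\cite{ree}, where
$N_S$ counts the changes of $\nu$ along a uniform grid of $N_P$ angles. Define
\begin{equation}\label{law}
D=\begin{cases}
1 & \text{when } \Delta\le\ep,\\
2-\ln\ep/\ln\Delta & \text{when } \ep\le\Delta\le\sqrt\ep,\\
0 & \text{when } \Delta\ge\sqrt\ep .
\end{cases}
\end{equation}
The letters $c$ and $C$ denote positive absolute constants, and $\ep$ is
always smaller than an absolute constant $\ep_0$.

\begin{theorem}\label{t1}
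(a) For all $\ep$ and $\Delta$,
\begin{equation}
|d_H-D|\le C/\ln(1/\ep).
\end{equation}
Moreover, $d_H>0$ if $\Delta\le c\sqrt\ep$, and $S$ is countable if
$\Delta\ge C\sqrt\ep$.

(b) For all $\ep$ and $\Delta$, we have
$d_H\le d_f\le\max(D,1/2)+C/\ln(1/\ep)$. In particular,
$|d_f-D|\le C/\ln(1/\ep)$ whenever $\Delta\le\ep^{2/3}$.

(c) For each $\Delta$ and almost every $\ep$, we have
$|d_f-D|\le C/\ln(1/\ep)$, and $d_f=0$ if $\Delta\ge C\sqrt\ep$.
\end{theorem}

Since $\ep\simeq\sqrt{2(2-w)}$, chaotic scattering ends at an opening size of
order $(2-w)^{1/4}$. The exceptions allowed in part (c) do occur, and the
number $1/2$ in part (b) cannot be lowered.

\begin{theorem}\label{t2}
(a) For $n=4,12,20,\dots$ with $n\le\ep^{-1/2}$, define $\Delta_n$ by
\begin{equation}\label{peak}
\cos\frac{\Delta_n}{2}=\frac{\cos(\pi/n-2\ep)}{\cos[(3n/2-1)\ep]} .
\end{equation}
At $\Delta=\Delta_n$, we have $d_f=1/2$. If $n\le c\,\ep^{-1/2}$, then $S$ is
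countable there.

(b) If $\Delta\ge C\sqrt\ep$ and $|\Delta-2\pi/k|>C\ep/\Delta$ for all
integers $k\ge1$, then $S$ is finite.

Consequently, for every small cut, $d_f$ alternates between $0$ and $1/2$ at
least $c\,\ep^{-1/3}$ times as $\Delta$ increases.
\end{theorem}

We begin with the exact equations of motion. An oriented chord from $\psi$ to
$\psi+2\theta$, with $0<\theta<\pi$, lies on the line whose normal has polar
angle $\psi+\theta$ and whose signed distance from the center is $\cos\theta$.
Reflection on the circle preserves $\theta$. The launched particle therefore
has
\begin{equation}\label{fan}
\cos\theta=\cos(\Delta/2)\cos\chi,\qquad \psi_i=-\beta+\chi+(2i-1)\theta ,
\end{equation}
where $\psi_i$ is the end of its $i$th chord. The backward extension of the
first chord meets the circle at $\psi_0\in O_{\rm I}$, so
$|\chi-\theta|<\Delta/2$. Also $0<d\theta/d\chi<1$ and
$\sin\theta\ge\sin(\Delta/2)$.

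A \emph{flight} is a run of chords that begins at the launch or on the cut,
and stops on first reaching the closure of $A\cup O_{\rm I}\cup O_{\rm II}$.
Every flight stops, because a rotation of the circle returns to any open arc
in which it starts.

For given $\Delta$, the first flight has a bounded number of chords. Indeed,
the return time of the sequence $\psi_i$ to $O_{\rm I}$ is locally bounded on
$(0,\pi)$. As $\chi\to0$, we have $\theta=\Delta/2+O(\chi^2)$. If
$2\pi/\Delta$ is not an integer, the limiting sequence enters $O_{\rm I}$
after one turn. If $2\pi/\Delta=k$ is an integer, then
$\psi_k\equiv-\beta-\Delta/2+\chi+O(\chi^2)$ lies in $O_{\rm I}$. The limit
$\chi\to\pi$ is symmetric.

Next we describe a reflection on the cut. Since the cut will be varied in the
proof of Theorem~\ref{t1}(c), we let its half-angle be any
$\alpha\in[\ep/2,\ep]$, so that $A=(-\alpha,\alpha)$, until that proof is
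finished. The other statements use $\alpha=\ep$. Suppose that the incoming
chord has half-angle $\theta$ and, when extended, ends at $x\in A$. Suppose
that the outgoing chord has half-angle $\Theta$ and, when extended backward,
starts at $X\in A$. The reflection law gives $X+\Theta=\theta-x\equiv\sigma$.
Adding the equations of the two lines at the point of impact gives
$\cos(\sigma+x)+\cos(\sigma-X)=2\cos\alpha\cos\sigma$. Thus
\begin{equation}\label{kick}
\Theta=\theta-x-X,\qquad
\sin X-\sin x=(2\cos\alpha-\cos x-\cos X)\cot(\theta-x).
\end{equation}

Let $\eta$ be a small absolute constant, and put $J=[-4\ep,4\ep]$. For
$x\in J$, $|X|\le5\ep$ and $\sin\theta\ge\ep/\eta$, the right side of the
second equation is $O(\eta\ep)$, and all its first partial derivatives are
$O(\eta)$. By the implicit function theorem, there is a unique solution in
this range, and
\begin{equation}\label{E}
X=x+E(x,\theta,\alpha),\qquad E=O(\eta\ep),\qquad \nabla E=O(\eta).
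\end{equation}
At the corners $x=\pm\alpha$, the solution is exactly $X=x$. We use
Eq.~(\ref{kick}) on all of $J$, although it describes an actual collision only
for $x\in A$.

A \emph{curve with label} $f\in(0,1)$ is a $C^1$ function $\theta=g(x)$ on $J$
such that
\[
0\le g'\le1/2,\qquad |g-\pi f|\le2.1\ep,\qquad \sin\pi f\ge2\ep/\eta .
\]
Along a curve, $X$ and $\Theta$ are functions of $x$. For small $\eta$,
Eq.~(\ref{E}) gives
\begin{equation}\label{slopes}
|X-x|\le0.01\ep,\qquad |X'-1|\le0.01,\qquad -2.01\le\Theta'\le-1.49 .
\end{equation}
In particular, for every $i\ge1$ the position $X+2i\Theta$ after $i$ chords is
strictly decreasing in $x$, with slope at most $5i$ in modulus.

\begin{lemma}\label{l1}
Let $g$ be a curve with label $f$. Let $n\ge2$, $\pi|\tilde f-f|\le3\ep$ and
$\sin\pi\tilde f\ge2\ep/\eta$, and put $F=X+2n(\Theta-\pi\tilde f)$. Then
$2n\le-F'\le5n$ and $F(J)\supset J$. The relation $\tilde g(F(x))=\Theta(x)$
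defines a curve $\tilde g$ with label $\tilde f$, and
$|\tilde g-\pi\tilde f|\le8.01\ep/(2n)$.
\end{lemma}

\begin{proof}
The bounds on $F'$ follow from Eq.~(\ref{slopes}). At $x=4\ep$ we have
$\Theta-\pi\tilde f\le(2.1+3-7.99)\ep<-2.8\ep$, so
$F<(4.01-11.2)\ep<-4\ep$. Likewise $F(-4\ep)>4\ep$. Finally,
$\tilde g'=1/(2n+X'/\Theta')\in(0,1/2)$ and
$\tilde g-\pi\tilde f=(F-X)/(2n)$.
\end{proof}

If $\tilde f=m/n$, then $F(x)$ is the position, modulo $2\pi$, after $n$
chords. The openings restrict which fractions can occur. Put $N=4\pi/\Delta$.
Until the proof of the upper bounds is finished, we assume $N\ep\le\eta$.
Otherwise $D\ge1-C/\ln(1/\ep)$, and those bounds are trivial.

\begin{lemma}\label{l2}
Consider a flight that leaves the cut with data $(X,\Theta)$, $X\in A$.

(a) Suppose that it stops after $n$ chords, with $X+2n\Theta=y+2\pi m$ and
$|y|\le\alpha$. Then $m/n$ is a reduced fraction in $(0,1)$, $n\le N$, and
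every vertex $2\pi k/n$ is at distance at least $\Delta/2-\ep$ from
$\pm\beta$.

(b) Suppose that it has more than $T\ge2N$ chords. Then there is a reduced
fraction $m/n\in[0,1]$ with $n\le N$ for which $\delta=2n\Theta-2\pi m$
satisfies $|\delta|\le4\pi N/T$. The point $X$ is within $|\delta|$ of a
corner, and every vertex $2\pi k/n$ is at distance at least
$\Delta/2-\ep-|\delta|$ from $\pm\beta$.
\end{lemma}

\begin{proof}
(a) A ray cannot go directly from the cut to the cut, so $n\ge2$. The points
of the flight are
\begin{equation}\label{polygon}
X+2i\Theta=2\pi im/n+(1-i/n)X+(i/n)y .
\end{equation}
A common divisor $d>1$ of $m$ and $n$ would give a return to $A$ at $i=n/d$.
Hence the fraction is reduced, and the flight passes within $\ep$ of every
vertex. This gives the distance bound. Some vertex lies within $\pi/n$ of
$\beta$, so $\pi/n\ge\Delta/2-\ep\ge\Delta/4$.

(b) Dirichlet's approximation theorem gives a reduced $m/n$ with $n\le N$ and
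$|\delta|<2\pi/N=\Delta/2$. Since $X+\delta\notin A$, we have $\delta\ne0$,
and $X$ is within $|\delta|$ of a corner. Every $n$th point of the flight
advances by $\delta$, and such steps cannot skip an opening. Therefore
$T\le n(2\pi/|\delta|+1)$, which gives the bound on $\delta$. The first $n$
points are within $\ep+|\delta|$ of the $n$ vertices.
\end{proof}

We can now code the trajectories. Extend $\theta(\chi)$ by constants outside
$[0,\pi]$. The extension is $C^1$. For integers $j\ge1$ and $m$, the map
$\chi\mapsto x=\psi_j-2\pi m$ has derivative between $1$ and $2j$. In terms of
$x\in J$, the function $\theta=g(x)$ is a curve with label $g(0)/\pi$. We call
it a \emph{root}. Finitely many roots, independent of $\alpha$, account for
all first flights that end on the cut.

A \emph{word} $u$ is a root followed by reduced fractions
$m_1/n_1,\dots,m_k/n_k$ in $(0,1)$, where $k\ge0$, $n_i\le N$, and successive
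labels differ by at most $3\ep/\pi$. Since $\sin(\pi m_i/n_i)\ge2/N$,
Lemma~\ref{l1} applies at each step. It gives a curve $g_u$ and a monotonic
map $h_u$ from $J$ to the $\chi$ axis, composed of the maps $F^{-1}$ and the
map $x\mapsto\chi$ of the root. We have
\begin{equation}\label{contraction}
\frac1{2j}\prod_{i=1}^k\frac1{5n_i}\le|h_u'|\le
\lambda_u\equiv\prod_{i=1}^k\frac1{2n_i}.
\end{equation}
Extending a word replaces $h_u(J)$ by a subinterval.

Every actual trajectory follows a word. On each flight that ends on the cut,
the half-angle is within $\ep/2$ of $\pi$ times the label, and a reflection on
the cut changes the half-angle by $|x+X|<2\ep$. So successive labels do differ
by at most $3\ep/\pi$. It follows that
\begin{equation}\label{decomp}
S\subset B_0\cup\Lambda\cup\bigcup_u h_u(B_u).
\end{equation}
Here $B_0$ is the finite set of angles whose first flight stops at one of the
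six endpoints. The set $\Lambda$ consists of the angles with infinitely many
collisions on the cut. The countable set $B_u$ consists of those $x\in A$ for
which the flight leaving the cut from the point $x$ of $g_u$ stops at an
endpoint. Any other trajectory leaves through the interior of an opening, and
$\nu$ is constant near it.

\begin{lemma}\label{l3}
Let $s_*=2+\ln(6\ep)/\ln N$. If $0<s\le1$ and $s\ge s_*$, then
$\sum_u\lambda_u^s<\infty$.
\end{lemma}

\begin{proof}
The fractions that can follow a given word lie in an interval of length less
than $2\ep$. Order their denominators as $q_1\le q_2\le\cdots$. Distinct
fractions with denominators $q$ and $\tilde q$ differ by at least
$1/(q\tilde q)$, so $i-1\le2\ep q_i^2$. If there are at least two fractions,
then also $2\ep N^2\ge1$ and $q_1\ge1/(2\ep N)$. In that case
\[
\sum_i q_i^{-s}\le(2\ep N)^s+\sum_{1\le i\le2\ep N^2}(2\ep/i)^{s/2}
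\le2\ep N^{2-s}+4\ep N^{2-s}\le1 .
\]
The bound $\sum_iq_i^{-s}\le1$ is obvious if there is at most one fraction.
Thus each additional letter multiplies the sum of $\lambda_u^s$ by at most
$2^{-s}$.
\end{proof}

The intervals $h_u(J)$ with $k$ fractions cover $\Lambda$ for every $k$. Hence
$d_H\le\max(s_*,0)$. The number $s_*$, truncated to $[0,1]$, differs from $D$
by $O(1/\ln(1/\ep))$. If $s_*\le0$, which holds for $\Delta\ge C\sqrt\ep$,
then $2\ep N^2<1$ and every word has at most one continuation. In that case
$\Lambda$ is finite and $S$ is countable. This proves the upper bounds in
Theorem~\ref{t1}(a).

For the box dimension, the countable sets $B_u$ also matter, as the
accumulation of branches does for infinite iterated function
systems\cite{mu}. Let $\mathcal N(B,r)$ be the least number of intervals of
length $r$ that cover $B$. We write $K$ for constants that may depend on the
billiard and on $s$, but not on $u$ or $r$. The ends of the curve $g_u$ at the
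two corners leave the cut with half-angles
\begin{equation}\label{ends}
\Theta_u^\pm=g_u(\pm\alpha)\mp2\alpha .
\end{equation}
Let $\rho_u$ be the minimum of $1$ and of all the numbers
$|\Theta_u^\pm-\pi m/n|$ with $1\le n\le N$ and $0\le m\le n$.

\begin{lemma}\label{l4}
For $0<r\le1$, we have $\mathcal N(B_u,r)\le K\min(r^{-1/2},\rho_u^{-1})$.
\end{lemma}

\begin{proof}
Suppose that $x\in B_u$ has a flight of $i>2N+1$ chords. By Lemma~\ref{l2}(b)
and Eq.~(\ref{slopes}), $x$ is within $K/i$ of a corner and $\rho_u\le K/i$.
Within that distance of a corner, the monotonic function $X+2i\Theta$ varies
by at most $K$. So at most $K$ points of $B_u$ belong to this $i$, and the same
is clearly true for $i\le2N+1$. Since $i\le K/\rho_u$, the set $B_u$ has at
most $K/\rho_u$ points. For the other bound, cover the points with
$i\le r^{-1/2}$ individually. Up to $K$ exceptions, the rest lie in two
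intervals of length $Kr^{1/2}$.
\end{proof}

Take $s$ as in Lemma~\ref{l3} and $r<1$. Extend each word until $\lambda_u\le
r$ for the first time. These stopped words have $\lambda_u\ge r/(2N)$, so there
are at most $Kr^{-s}$ of them. Their intervals $h_u(J)$ have length at most
$r$, and they cover $\Lambda$ and all $h_u(B_u)$ with $\lambda_u\le r$. By
Eq.~(\ref{decomp}) and Lemma~\ref{l4},
\begin{equation}\label{cover}
\mathcal N(S,r)\le Kr^{-s}+K\sum_{\lambda_u>r}
\min\left[(\lambda_u/r)^{1/2},\rho_u^{-1}\right].
\end{equation}
For $s\ge1/2$, each term is at most $(\lambda_u/r)^s$. Therefore
\begin{equation}\label{boxupper}
d_f\le\max(s_*,1/2),
\end{equation}
which gives the upper bound in Theorem~\ref{t1}(b). The inequality
$d_H\le d_f$ for box dimensions is standard\cite{falconer}.

For $s<1/2$, each term in Eq.~(\ref{cover}) is at most
$(\lambda_u/r)^s\rho_u^{2s-1}$. Hence
\begin{equation}\label{criterion}
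d_f\le s\qquad\text{if}\qquad\sum_u\lambda_u^s\rho_u^{2s-1}<\infty .
\end{equation}
We verify this condition for almost every $\alpha$ by a transversality
argument, in the spirit of Ref.~\cite{ps}. The words and the numbers
$\lambda_u$ do not depend on $\alpha$. Let $b=\partial_\alpha g_u$. We claim
that $|b|\le0.1$ for every word. For a root, $b=0$. If the claim holds for a
curve $g$, then Eq.~(\ref{E}) gives $\partial_\alpha X=O(\eta)$ and
$\partial_\alpha\Theta=b+O(\eta)$. Differentiating $\tilde g(F)=\Theta$ and
using $1-2n\tilde g'=X'/F'$, we find
\[
\tilde b=(X'/F')\,\partial_\alpha\Theta-\tilde g'\,\partial_\alpha X,
\qquad |\tilde b|\le0.26|b|+O(\eta)\le0.1 .
\]
This proves the claim. Equation~(\ref{ends}) now shows that
\[
|d\Theta_u^\pm/d\alpha|=|\pm(g_u'-2)+b|\ge1.4 .
\]
Since $2s-1>-1$, the integrals $\int_{\ep/2}^{\ep}\rho_u^{2s-1}d\alpha$ are
bounded uniformly in $u$. By Lemma~\ref{l3}, the series in
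Eq.~(\ref{criterion}) has a finite integral, so it converges for almost every
$\alpha$. If $s_*<1/2$, let $s$ decrease to $\max(s_*,0)$ along a sequence. If
$s_*\ge1/2$, use Eq.~(\ref{boxupper}). In both cases $d_f\le\max(s_*,0)$ for
almost every $\alpha\in[\ep/2,\ep]$. Replacing $\ep$ by $\alpha$ changes $D$
by $O(1/\ln(1/\ep))$, and countably many such intervals cover $(0,\ep_0)$.
This proves the upper bounds in Theorem~\ref{t1}(c).

We turn to the lower bound, with $\alpha=\ep$ and with no assumption on
$N\ep$. We may assume $\Delta\le c\sqrt\ep$, because otherwise
$D\le C/\ln(1/\ep)$. We construct a Cantor set of trapped trajectories from
many fractions that are close together. Put
\[
L=\frac{\eta}{\max(\Delta,\ep)},\qquad Q=\lceil\ep^{-1/2}\rceil,\qquad
I=\left[\frac{Q}{2Q+1},\frac{Q+1}{2Q+3}\right].
\]
The endpoints of $I$ are Farey neighbors, and $|I|\le\ep/4$. Let
$Y=L/(4Q+4)$, which is large when $c$ and $\ep_0$ are small. For coprime
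$k,l\in[Y/2,Y]$, the fractions
\begin{equation}\label{mediant}
\frac{kQ+l(Q+1)}{k(2Q+1)+l(2Q+3)}
\end{equation}
are reduced and distinct, lie in $I$, and have denominators in $[L/2,L]$. The
map from $(k,l)$ to the numerator and denominator is unimodular, so it
permutes the classes modulo 8 in which the two entries are not both even.
M\"obius inversion over odd common divisors shows that each such class
contains $Y^2/(32\pi^2)+O(Y\ln Y)$ coprime pairs from the square. We therefore
obtain (1) a set $\mathcal G$ of $M\ge\max(2,c\,\ep L^2)$ fractions with odd
denominators, and (2) at least two fractions $p/q$ with $p\equiv3$ and
$q\equiv0\pmod 8$.

Choose a fraction of the second kind, write $p=8m+3$ and $q=8j$, and take the
root $(j,m)$. By Eq.~(\ref{fan}), its variable is
\[
x=(\chi-\theta)+2j(\theta-\pi p/q).
\]
This covers $J$ as $\chi$ runs through $(0,\pi)$. On $J$ we have
$|\theta-\pi p/q|\le(4\ep+\Delta/2)/(2j)\le0.01\ep$, because $j\ge L/16$ and
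$\Delta\le c\sqrt\ep$. For $x\in A$ and $0<i<j$, the point $\psi_i$ differs
from $-\beta+2\pi ip/q$ by a convex combination of $\chi-\theta$ and $x$. The
latter polygon passes through $-\beta$, $0$ and $\beta$ only when $i\equiv0$,
$j$ and $2j\pmod q$, respectively. Its other vertices are at least $2\pi/L$
away from these three points. So every $x\in A$ is an actual first arrival on
the cut.

Now append arbitrary fractions from $\mathcal G$ to this root.
Lemma~\ref{l1} applies, and all resulting curves take values within $0.01\ep$
of the interval $\pi I$. Thus $F(x)\in J$ implies
$|x+X|=|\theta-\Theta|\le0.81\ep$, so that $x,X\in A$. If $F(x)\in A$,
Eq.~(\ref{polygon}) puts the intermediate points of the flight within $\ep$ of
nonzero vertices $2\pi k/n$. These vertices are at least $2\pi/L$ from $0$.
Since $n$ is odd, they are also at least $\pi/(4n)>\Delta/2+\ep$ from
$\pm\beta$. The flight therefore avoids both openings, and it first returns to
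the cut after $n$ chords.

By induction, every point of $h_u(A)$ is an actual trajectory that follows
$u$. For words with $k$ fractions, the $M^k$ intervals $h_u([-\ep,\ep])$
consequently have disjoint interiors. Each lies in the interior of its parent,
and each has length at least $(5L)^{-k}/K$ by Eq.~(\ref{contraction}). Their
limit set lies in $\Lambda\subset S$. Give each of these intervals the mass
$M^{-k}$. An interval of length between $(5L)^{-k-1}$ and $(5L)^{-k}$ meets at
most $K$ of them, so its mass is at most $KM^{-k}$. The mass distribution
principle\cite{falconer} gives
\begin{equation}\label{lower}
d_H\ge\frac{\ln M}{\ln5L}\ge D-\frac{C}{\ln(1/\ep)} .
\end{equation}
In particular $d_H>0$. This completes the proof of Theorem~\ref{t1}.

The grid count $N_S$ obeys the same bounds. A change of $\nu$ between
neighboring grid points requires a point of $S$ between them, so the upper
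bounds carry over. For the lower bound, take a word $u$ of the construction
and a fraction $p/q$ of the second kind. Apply Lemma~\ref{l1} with $n=q/8$ and
$\tilde f=p/q$. The position after $q/8$ chords is $\beta+F(x)$. On the
interval where $|F|<\min(\ep,\Delta/2)$, we again have $x,X\in A$, and the
earlier points are within $\ep$ of vertices other than $0$ and $\pm\beta$. So
the particle exits through $O_{\rm II}$ after exactly $q/8$ chords. Two such
fractions have different denominators, since $|I|<1/L$. Each of the $M^k$
intervals therefore contains two subintervals of length at least
$(5L)^{-k}/K$ with different constant values of $\nu$. Thus $N_S\ge M^k$ once
the grid is finer than this length, and
$\liminf\ln N_S/\ln N_P\ge\ln M/\ln5L$.

The peaks have a different origin. They appear when a trajectory grazes a
corner and is sent onto a periodic polygon of the circle. To prove
Theorem~\ref{t2}(a), put
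\[
\theta_n=\pi/n-2\ep,\qquad\chi_n=(3n/2-1)\ep,\qquad j=(3n+4)/8 .
\]
For $n\le\ep^{-1/2}$, we have $\chi_n\le1.5/n$ and $\theta_n\ge2.6/n$. So
$\Delta_n$ is well defined, the ray $\chi_n$ has half-angle $\theta_n$, and
\begin{equation}\label{peakrange}
\theta_n-\chi_n<\Delta_n/2<\theta_n .
\end{equation}
In particular $\Delta_n\ge2.2/n\ge2.2\sqrt\ep$. Hence $N\ep\le\eta$ and
$s_*\le1/2$, and Eq.~(\ref{boxupper}) gives $d_f\le1/2$. The assertion about
countability follows from Theorem~\ref{t1}(a).

By Eq.~(\ref{fan}), the ray $\chi_n$ moves along the arc from $O_{\rm I}$ to
the cut, and it reaches the corner $\psi_j=-\ep$. Slightly larger values of
$\chi$ hit the cut at $x=-\ep+t$, where $t>0$ is a smooth coordinate. At $t=0$
we have $X=-\ep$ and $\Theta=\theta_n+2\ep=\pi/n$. Put
$\tau(t)=\pi/n-\Theta(t)$. The $i$th point of the next flight is displaced
from the vertex $2\pi i/n$ by
\[
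z_i(t)=X(t)-2i\tau(t).
\]
By Eq.~(\ref{slopes}), $z_i$ decreases in both $i$ and $t$, and $z_i<-\ep$ for
$i\ge1$. The polygon thus turns slowly away from the cut.

Because $n\equiv4\pmod8$, each opening is centered midway between two
vertices. Let $\kappa=\pi/n-\Delta_n/2\in(2\ep,\pi/n)$. Let $\mathcal I$ be
the set of indices $i\ge1$ with $2\pi i/n\equiv\pm\beta+\pi/n\pmod{2\pi}$,
which is a union of two arithmetic progressions. As long as
$-\pi/n<z_i<-\ep$, the $i$th point is outside $A$, and it is in an opening
exactly when $i\in\mathcal I$ and $z_i<-\kappa$. For small $t$, the particle
therefore exits at the first such index. The function $\nu$ jumps at the
points $t_i$ defined by $z_i(t_i)=-\kappa$, $i\in\mathcal I$, and it takes
distinct constant values between them. These points solve
\[
G(t_i)=1/i,\qquad G(t)=\frac{2\tau(t)}{\kappa+X(t)},\qquad G(0)=0,\quad G'(0)>0 .
\]
Consecutive points are thus at least $1/(Ki^2)$ apart. At resolution $r$, at
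least $r^{-1/2}/K$ jumps are separated, both for a covering and for a grid.
Hence $d_f=1/2$.

To prove Theorem~\ref{t2}(b), consider a trajectory that first hits the cut
after $j$ chords. Suppose that the next flight either stops on the closure of
$A$ or has more than $T=4\pi N/\ep$ chords. By Lemma~\ref{l2} and
$|\theta-\Theta|<2\ep$, there is a reduced fraction $m/n$ with $n\le N$ such
that
\begin{equation}\label{res}
|2\theta-2\pi m/n|\le6\ep ,
\end{equation}
and all vertices $2\pi k/n$ are at least $\Delta/2-2\ep$ from $\pm\beta$. If
$j>n$, then $\psi_n\notin O_{\rm I}$, while $\psi_n$ is within $6N\ep$ of
$\psi_0$. If $j\le n$, then $\psi_0\equiv x-2j\theta$ is within $\ep+6N\ep$ of
a vertex. In either case, $\psi_0$ is within $7N\ep$ of an edge of
$O_{\rm I}$.

By the symmetry $(\chi,\theta,m)\to(\pi-\chi,\pi-\theta,n-m)$ of these
conditions, we may take $\chi\le\pi/2$. The distance from $\psi_0$ to the edge
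is then $\chi+\Delta/2-\theta$. It vanishes at $\chi=0$ and increases with
$\chi$. For $\chi\le\Delta/4$, we have
$d\theta/d\chi\le\sin(\Delta/4)/\sin(\Delta/2)<0.6$. So the distance is at
least $0.4\min(\chi,\Delta/4)$. For $\Delta\ge C\sqrt\ep$, we have
$7N\ep<0.1\Delta$, which forces $\chi\le18N\ep$. Since
$0\le\theta-\Delta/2\le\chi$, Eq.~(\ref{res}) gives
\[
|\Delta-2\pi m/n|\le37N\ep=148\pi\ep/\Delta<\Delta/2 .
\]
The condition on the vertices gives $2\pi/n\ge\Delta-4\ep$, so $m=1$. This
contradicts the hypothesis of Theorem~\ref{t2}(b). All trajectories therefore
have a bounded number of chords and at most one reflection on the cut. Their
singular points solve finitely many strictly monotonic equations, so $S$ is
finite.

Finally, Eq.~(\ref{peakrange}) gives $2\pi/n-4n\ep<\Delta_n<2\pi/n$. For
$n\le c\,\ep^{-1/3}$, the value $\Delta=2\pi/(n+1/2)$ lies between
$\Delta_{n+8}$ and $\Delta_n$, and it satisfies the hypothesis of part (b).
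This gives the alternation and completes the proof of Theorem~\ref{t2}.

In summary, we have obtained the dimension of the scattering singularities of
the nearly circular cut-circle billiard over the whole range of opening sizes.
The openings limit a flight to about $1/\Delta$ chords, and the cut connects
flights whose rotation numbers differ by about $\ep$. This leaves about
$\ep/\Delta^2$ branches, each stretched by about $1/\Delta$, which is the
content of Eq.~(\ref{law}). Beyond $\Delta\sim\sqrt\ep$, only a countable set
remains. Corner resonances can still raise its box dimension to $1/2$, so a
peak of $d_f$ need not signal a return of chaos.

We close with three remarks. First, a corner resonance also matches the high
peak reported in Ref.~\cite{ree} at $w=1.71$, where $\ep\simeq44.765^\circ$. A
ray that meets the arc just before the corner $-\ep$ hits the cut next, and in
the limit it leaves the corner with $\Theta=2\ep-\theta$. It joins a triangle
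when $\theta=2\ep-60^\circ$. With $\psi_2=-\ep$, Eq.~(\ref{fan}) then gives
$\phi=7\ep-225^\circ\simeq88.4^\circ$ and $\Delta\simeq59.0^\circ$. The slowly
rotating triangle of Ref.~\cite{ree} was found at $\phi=88.40^\circ$ and
$\Delta=59^\circ$. This is only a consistency check, since that cut is too
large for our theorems. Second, Eq.~(\ref{law}) can be read heuristically as
the Kantz--Grassberger relation\cite{kg} for the map from cut to cut, with
escape rate $\ln(\Delta/\ep)$ and Lyapunov exponent $\ln(1/\Delta)$. The proofs
do not use that relation. Third, the results are limited to $w$ near 2. They
say nothing about the regime of soft chaos, $0<w<1$, and the error term is too
coarse to describe how the dimension approaches one as $\Delta\to0$ at a fixed
cut.

\end{document}
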